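\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\TT{\mathbb T}
\newcommand\MM{\mathbb M}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\fM{\mathfrak M}
\newcommand\fX{\mathfrak X}
\newcommand\fZ{\mathfrak Z}
\newcommand\ba{\mathbf a}
\newcommand\br{\mathbf r}
\renewcommand\t{\mathfrak t}
\newcommand\VW{\mathsf{VW}}
\newcommand\vir{\mathrm{vir}}
\DeclareMathOperator\vd{vd}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Td{Td}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\pol{pol}
\DeclareMathOperator\Ob{Ob}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Num{Num}
\numberwithin{equation}{section}
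\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\title{The denominators of refined Vafa-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The refined Vafa-Witten invariants of a projective surface $S$ are rational functions of $t^{1/2}$. Thomas showed that their poles in $\C^*$ lie at roots of unity other than $1$. We study which roots of unity occur, and to what order.

When $p_g(S)>0$ the invariants of rank $r$ have poles only at $r$th roots of unity, and the numerical invariants lie in $\Z[1/r]$. When $p_g(S)=0$ other poles can occur.

On any surface of general type, with minimal model $S_0$, the pole at a primitive $d$th root of unity has order at most $\chi(\cO_S)+\binom d2\lfloor r/d\rfloor^2K_{S_0}^2$. This order is attained for every divisor $d>1$ of $r$. Strictly semistable sheaves are allowed throughout.
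\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Refined invariants.}
Let $(S,H)$ be a smooth polarised complex surface. Tanaka and Thomas \cite{TT1,TT2} count Higgs pairs $(E,\phi\colon E\to E\otimes K_S)$ of charge $\alpha=(r,\det E,c_2)$ by localisation with respect to the torus $T=\C^*$ which scales $\phi$. In \cite{Th1} Thomas refines this count to a function $\VW_\alpha(t)\in\Q(t^{1/2})$.

His main theorem concerns any quasi-projective $T$-scheme with a symmetric perfect obstruction theory and compact fixed locus. It places the nonzero poles of the refined invariant at roots of unity, and shows that the invariant is regular at $t=1$, where it equals the numerical one. The conjecture needed to define $\VW_\alpha(t)$ in the presence of strictly semistable pairs was proved, for all the surfaces we consider, by Liu \cite{Liu}.
\medskip

\noindent\textbf{Poles.}
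For a general $T$-scheme no further root of unity can be excluded. The $(-1)$-shifted cotangent bundle of a line of weight $d$ has invariant $-[d-1]_t/[d]_t$, where
$$
[n]_t\ =\ \frac{t^{n/2}-t^{-n/2}}{t^{1/2}-t^{-1/2}}\,.
$$
The individual fixed loci of Vafa-Witten theory also have many poles. Quantum binomial coefficients appear in the denominators of Laarakker's formula \cite{La}, so that in rank $4$ there are components with poles at cube roots of unity. Closed formulae have been proved for K3 surfaces \cite{Th2} and for the rank $2$ monopole branch \cite{AKL}, and conjectured in other low ranks in \cite{GK,GKL}.

In arbitrary rank one can use the principle that denominators come from noncompact directions \cite{Ar}. Applied to the Hitchin map, it shows that $\prod_{k=2}^r(1-t^k)^{h^0(K_S^k)}$ is a denominator in the stable case. On a surface of general type this allows every root of unity of order $\le r$, with multiplicities which grow like $r^3$ at a given root. The true denominator is much smaller.
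\medskip

\noindent\textbf{Results.}
Suppose that $p_g(S)>0$ or that $S$ is of general type, and let $S_0$ be its minimal model. Let $\Phi_d(t)$ be the $d$th cyclotomic polynomial. Put $v_d(0)=0$ and\footnote{The maximum equals $\chi(\cO_S)$ except on abelian and elliptic surfaces with $\chi(\cO_S)=0$.}
$$
v_d(m)\ =\ \max\{1,\chi(\cO_S)\}+\binom d2m^2K_{S_0}^2\qquad\text{for }m\ge1.
$$

\begin{thmA}
If $p_g(S)>0$ then, for every polarisation and every charge $\alpha$ of rank $r$,
$$
\VW_\alpha(t)\prod_{d\mid r,\ d>1}\Phi_d(t)^{v_d(r/d)}\ \in\ \Z[t^{\pm1/2}].
$$
\end{thmA}

Thus all poles away from the $r$th roots of unity cancel between the fixed loci. There is no condition on $b_1(S)$, on the rank, or on strictly semistable sheaves. Setting $t=1$ gives an integrality theorem for the invariants of Tanaka and Thomas.

\begin{cor*}
If $p_g(S)>0$, the numerical Vafa-Witten invariants of rank $r$ lie in $\Z[1/r]$, with a common denominator independent of $H$, $c_1$ and $c_2$.
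\end{cor*}

Without a holomorphic $2$-form the bound on the order of the poles survives.

\begin{thmB}
Let $S$ be of general type with $p_g(S)=0$. For every charge $\alpha$ of rank $r$ and every polarisation generic for $\alpha$,
$$
\VW_\alpha(t)\prod_{d=2}^r\Phi_d(t)^{v_d(\lfloor r/d\rfloor)}\ \in\ \Q[t^{\pm1/2}].
$$
The coefficients are integers if all semistable pairs of charge $\alpha$ are stable.
\end{thmB}

\noindent\textbf{Sharpness.}
Theorem A gives the least common denominator of the rank $r$ invariants on every surface of general type with $p_g>0$, and it becomes false if we allow $p_g=0$.

\begin{thmC}
Let $S$ be of general type.
\begin{enumerate}
\item For every $r$ there is a polarisation and a charge $\alpha$ of rank $r$ such that, for every divisor $d>1$ of $r$, the pole of $\VW_\alpha(t)$ at the primitive $d$th roots of unity has order exactly $v_d(r/d)$.
\item Suppose that $p_g(S)=0$, that $K_{S_0}^2$ is odd and that $S$ has Picard number $\ge2$, as for the Barlow surface. Then some invariant of rank $3$ has a pole at $t=-1$, of order exactly $v_2(1)$.
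\end{enumerate}
\end{thmC}

Theorem A is also sharp on K3 surfaces, where $\VW_{(r,\cO,0)}(t)=[r]_t^{-2}$ by \cite{Th1,Th2}. We do not claim sharpness on elliptic surfaces. Nor do we determine, beyond (2), which of the exponents with $d\nmid r$ in Theorem B are attained.
\medskip

\noindent\textbf{Cyclic Higgs pairs.}
Near a primitive $d$th root of unity the invariant is an equivariant integral over the fixed locus of $\mu_d\subset T$, as in the work of Bott and Taubes \cite{BT}. The order of its pole is therefore at most the virtual dimension of that locus. This holds for all the $T$-schemes of \cite{Th1} (Proposition \ref{local}), and the case $d=1$ is Thomas's regularity statement.

In Vafa-Witten theory the $\mu_d$-fixed points are Higgs pairs graded by $\Z/d$. If the graded pieces have equal rank, we bound the virtual dimension by the Hodge index theorem. Otherwise it is unbounded. For $p_g>0$ we then extend the cosection of \cite[Theorem 5.23]{Th1} to the noncompact $\mu_d$-fixed locus and show that its zero locus is compact. For $p_g=0$ we instead vary the stability condition until the moduli space becomes compact, an idea used for chains on curves in \cite{GH}. This takes us outside the range of perfect obstruction theories, so we use the virtual cycles of Oh and Thomas \cite{OT} on $(-2)$-shifted cotangent bundles, as in \cite{Bo,KMT}.

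\section{$K$-theoretic invariants at roots of unity}

In this section $M$ is a quasi-projective scheme with a linearised $T$ action, compact fixed locus, and an equivariant symmetric perfect obstruction theory. So, with $\t$ the weight one representation,
\begin{equation}\label{sym}
T^\vir_M\ \cong\ (T^\vir_M)^\vee[-1]\otimes\t,\qquad \Ob_M\ \cong\ \Omega_M\otimes\t.
\end{equation}
We call $M$ \emph{oriented} if $K_\vir\cong\cK^2\otimes\t^k$ for an equivariant line bundle $\cK$ on $M$. We write $u=c_1(\t)$ and $y=-t^{1/2}$, and
$$
\{n\}\ =\ \frac{y^n-y^{-n}}{y-y^{-1}}\ =\ (-1)^{n-1}[n]_t.
$$
For $f\in\Q(t^{1/2})$, let $\pol_df\ge0$ be the largest order of a pole of $f$ at a point where $t$ is a primitive $d$th root of unity. Integrals over noncompact spaces are defined by $T$-localisation.

\subsection{Localisation}
The refined invariant of \cite{Th1} is the sum $I(M)=\sum_FI_F$ over the components $F$ of $M^T$, where
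\begin{equation}\label{RR}
I_F\ =\ \chi_t\bigg(F,\frac{\cO_F^\vir\otimes K_\vir^{1/2}}{\Lambda^\bullet(N^\vir)^\vee}\bigg)
\ =\ \int_{[F]^\vir}\frac{\ch\big(K_\vir^{1/2}\big)\Td(T_F^\vir)}{\ch\Lambda^\bullet(N^\vir)^\vee}\,.
\end{equation}
The second equality is virtual Riemann-Roch \cite{FG}, with $\ch(\t)=t$. It shows that the choice of square root is immaterial. Together with Siebert's formula \cite{Sie}, it also shows that $I_F$ depends on the obstruction theory only through its equivariant $K$-theory class.

If $W$ is a vector bundle on $F$ then $\Lambda^\bullet(W\t^w)-(1-t^w)^{\rk W}$ is nilpotent in $K^0(F)[t^{\pm1}]$. Hence $I_F$ lies in the ring
$$
\cA\ =\ \Z\big[t^{\pm1/2},\ (1-t^w)^{-1}:w\ge1\big].
$$
Since cyclotomic polynomials are monic with constant term $\pm1$,
\begin{equation}\label{gauss}
f\prod_{d\ge1}\Phi_d^{\,\pol_df}\ \in\ \Z[t^{\pm1/2}]\qquad\text{for all }f\in\cA.
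\end{equation}

Over $M^{\mu_d}$ the virtual tangent bundle splits into weight spaces $\bigoplus_{j\in\Z/d}T_j$, and $T_0$ defines a $T$-equivariant perfect obstruction theory, as in \cite{GP}. Let $N\subset M^{\mu_d}$ be an open and closed subscheme on which each $T_j$ has constant rank. Put $\vd N=\rk T_0$ and $I_N=\sum_{F\subset N}I_F$. For a primitive $d$th root of unity $\zeta$, define
\begin{equation}\label{gamma}
\Gamma\ =\ e^{c_1(K_\vir)/2}\,\Td(T_0)\prod_{j\ne0}\ \prod_{x}\frac1{1-\zeta^{-j}e^{-x}}\ \in\ \prod_{k\ge0}H^{2k}_T(N,\C).
\end{equation}
The inner product denotes the multiplicative class of $T_j$ given by this expression in its equivariant Chern roots $x$.

\begin{prop}\label{local}
\begin{enumerate}
\item For every $F\subset N$ we have $\pol_dI_F\le\max\{0,\vd N\}$.
\item Suppose that $M$ is oriented and that $\mu_d$ acts on $\cK|_N$ by a single character. Under the substitution $t^{1/2}=\zeta^{1/2}e^{u/2}$, the Laurent expansion of $I_N$ in $u$ is a constant times $\int_{[N]^\vir}\Gamma$.
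\item If in addition there is a $T$-invariant cosection $\Ob_N\to\cO_N$ with compact zero locus, then $\pol_dI_N=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Make the substitution in \eqref{RR}. A Chern root $x$ of the weight $w$ part of $N^\vir$ contributes $(1-\zeta^{-w}e^{-x-wu})^{-1}$. If $d\nmid w$ this is one of the factors of \eqref{gamma}. If $d\mid w$ it equals $\Td(x+wu)/(x+wu)$, and these roots make up the virtual normal bundle of $F$ in $N$. So
$$
I_F\ =\ \zeta^{w_F/2}\int_{[F]^\vir}\frac{\Gamma|_F}{e\big(N^\vir_{F/N}\big)}\,,
$$
where $w_F$ is the weight of $K_\vir|_F$. The part of $\Gamma$ of degree $2k$ contributes a multiple of $u^{k-\vd N}$, which proves (1). Under the hypotheses of (2), $w_F$ is independent of $F$ modulo $2d$. So (2) follows from virtual localisation \cite{GP} on $N$.

Let $Z$ be the zero locus of the cosection. Over $N\setminus Z$ the cone defining the virtual cycle is supported in the kernel of an equivariant surjection from its ambient bundle to $\cO$, by \cite{KL}. As $c_1^T(\cO)=0$, the equivariant virtual cycle of $N\setminus Z$ vanishes. By excision $[N]^\vir$ is pushed forward from $A^T_*(Z)$. Since $Z$ is compact, $\int_{[N]^\vir}\Gamma$ is a power series in $u$.
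\end{proof}

\subsection{Rigidity}
We shall use the following form of the rigidity principle of Nekrasov and Okounkov \cite{NO}.

\begin{lem}\label{rigid}
Let a second torus $\C^*_z$ act on $M$, commuting with $T$ and preserving the obstruction theory, its symmetry and an orientation. Suppose there is a proper equivariant map from $M$ to a vector space on which $\C^*_z$ acts trivially and $T$ acts with nonzero weights. For a component $Y$ of the $\C^*_z$-fixed locus, let $k_Y$ be the rank of the part $W$ of $T^\vir_M|_Y$ of positive $z$-weight. Then
$$
\sum_Y\{k_Y\}\,I(Y)\ =\ 0.
$$
\end{lem}

\begin{proof}
Pushing forward to the vector space shows that the $T\times\C^*_z$-equivariant Euler characteristic of $\cO^\vir_M\otimes K_\vir^{1/2}$ is a Laurent polynomial in $z$. We compute it by localisation \cite{FG,Qu}. The virtual normal bundle of $Y$ is $W-W^\vee\t$. So the integrand of $I(Y)$ gets multiplied by $t^{-1/2}(t-w)/(w-1)$ for each $K$-theoretic Chern root $w$ of $W$. This factor tends to $y$ as $z\to0$ and to $y^{-1}$ as $z\to\infty$. The Laurent polynomial is therefore constant, and its two limits $\sum_Yy^{\pm k_Y}I(Y)$ agree.
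\end{proof}

\section{Refined Vafa-Witten invariants: framings}

From now on $p_g(S)>0$ or $S$ is of general type. Write $K=K_S=P+R$, where $P$ is the pullback of $K_{S_0}$ and $R$ is effective and exceptional. Thus $P$ is nef, $PR=0$ and $P^2=K_{S_0}^2$.

If $p_g(S)=0$ then also $H^1(\cO_S)=0$, and we assume that $H$ is \emph{generic} for $\alpha$. By this we mean that semistable Higgs pairs of rank $\le r$ with the reduced Hilbert polynomial of $\alpha$ have Chern character proportional to that of $\alpha$.

\subsection{Framed Higgs pairs}\label{framed}
Gieseker semistable trace-free Higgs pairs of charge $\alpha$ have a GIT moduli space $\cN_\alpha$. It is proper over the Hitchin base $\bigoplus_{k=2}^rH^0(K^k)\t^k$ \cite{Si,TT1}.

A \emph{framing} is a functor $V(E)=H^0(E\otimes G)$, where $G=\bigoplus_iG_i\t^i$ is a nonzero $T$-equivariant vector bundle on $S$. We always take $G$ so positive that $E\otimes G$ is globally generated and has no higher cohomology, for all $E$ in the bounded family under consideration. Write $V(\alpha)=\dim V(E)$.

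Let $\cP_V$ be the moduli space of semistable pairs $(E,\phi)$ together with a nonzero $s\in V(E)$ which does not lie in $V(E')$ for any proper $\phi$-invariant subsheaf $E'$ with the same reduced Hilbert polynomial. By the Hilbert-Mumford criterion this is the GIT quotient of the total space of $V$ for the linearisation $\det V$. So it is projective over $\cN_\alpha$. Its points have no automorphisms: if $g$ fixes $s$ then $s\in V(\ker(g-1))$, which forces $g=1$.

We use the obstruction theory of \cite[Section 3]{Liu}. Let $\fM$ be the quasi-smooth derived stack of torsion free sheaves of charge $\alpha$, with determinant fixed up to isomorphism \cite{STV}. Let $\fM^V$ be the total space of $V$ over the open substack where $E\otimes G$ has no higher cohomology. Then $\cP_V$ is open in the truncation of $T^*[-1]\fM^V$. It therefore has a symmetric perfect obstruction theory, whose $K$-theory class is
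\begin{equation}\label{Tvir}
T^\vir\ =\ \TT-\TT^\vee\t,\qquad \TT\ =\ V(E)-\C-R\Hom(E,E)_0.
\end{equation}
It is oriented, with $\cK=\det\TT^\vee$. Put $I_V(\alpha)=I(\cP_V)$.

For $G=\cO(nH)$ with $n\gg0$ these are the Joyce-Song pair invariants of \cite{Th1}. They define $\VW_\alpha(t)$ by the formulae \cite[Conjecture 5.2]{Th1}, \cite{Liu}
\begin{align}
I_V(\alpha)\ &=\ \{V(\alpha)\}\,\VW_\alpha(t)&&\text{if }p_g>0,\label{def1}\\
1+\sum_\beta I_V(\beta)x^\beta\ &=\ \exp\sum_\beta\{V(\beta)\}\,\VW_\beta(t)\,x^\beta&&\text{if }p_g=0.\label{def2}
\end{align}
Here $\beta$ runs over the charges with Chern character proportional to that of $\alpha$, and we work modulo terms of rank $>r$. If all semistable pairs are stable then $\VW_\alpha(t)=I(\cN_\alpha)$ \cite[Section 5]{Th1}.

\subsection{The cosection}\label{cosec}
Suppose $0\ne\sigma\in H^0(K)$. Let $\C^*_z$ act on $G$, commuting with $T$, and let $Y\subset\cP_V$ be a component of the fixed locus of a subgroup of $T\times\C^*_z$. Over $Y$ the universal sheaf splits into weight spaces $E_i$ for that subgroup, with ranks $r_i$ and projectors $\pi_i$. Choose numbers $\lambda_i$ with $\sum\lambda_ir_i=0$, and put $\pi=\sum\lambda_i\pi_i$.

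As in \cite[Section 5]{Th1}, consider the family $(E,\phi+\epsilon\sigma\pi,s)$ with $\epsilon^2=0$. It is equivariant when $\epsilon$ is scaled like $\phi$. Its derivative is therefore an invariant map $\Omega_{\cP_V}|_Y\otimes\t\to\cO_Y$. By \eqref{sym} this is an invariant cosection of $\Ob_Y$. At a zero of the cosection the first order deformation is trivial, so
\begin{equation}\label{comm}
\sigma\pi\ =\ [\psi,\phi]\qquad\text{for some }\psi\in\End E.
\end{equation}
Taking traces at the generic point of $S$, we find that
\begin{equation}\label{trace}
\tr(\pi f)=0\ \text{ for every rational endomorphism $f$ commuting with }\phi.
\end{equation}

\subsection{Change of framing}
The Joyce-Song framing has the wrong $T$-weights for our estimates, so we need the freedom to change it. The next argument is a version of Liu's \cite{Liu}; see \cite{KLT} for a general theory.

\begin{prop}\label{change}
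The formulae \eqref{def1} and \eqref{def2} hold for every framing.
\end{prop}

\begin{proof}
Given framings $V'$ and $V''$, let $\C^*_z$ act on $V'\oplus V''$ with weights $0$ and $1$. We apply Lemma \ref{rigid} to $\cP_{V'\oplus V''}$. The $\C^*_z$-fixed points are the direct sums of a stable $V'$-framed pair $E'$ and a stable $V''$-framed pair $E''$ with the same reduced Hilbert polynomial. Either summand may be zero, and their $z$-weights are $0$ and $-1$. By \eqref{Tvir},
$$
k_Y\ =\ \dim V''(E')-\dim V'(E'')+\chi(E',E'')-\chi(E'',E').
$$

Suppose $p_g>0$. If both summands are nonzero and $\pi\ne0$, then \eqref{trace} fails for the projector onto $E'$. So the cosection has no zeros, and $I(Y)=0$ by \cite{KL}. The remaining terms give $\{V''(\alpha)\}I_{V'}(\alpha)=\{V'(\alpha)\}I_{V''}(\alpha)$, as required.

Suppose $p_g=0$. The fixed loci are products of framed moduli spaces, and $\chi(E',E'')=\chi(E'',E')$ by genericity. Let $Z_V$ be the left hand side of \eqref{def2}, and let $y^{V}$ denote the ring automorphism $x^\beta\mapsto y^{V(\beta)}x^\beta$. Lemma \ref{rigid}, applied to every $\beta$, says that
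$$
\big(y^{V''}Z_{V'}\big)\big(y^{-V'}Z_{V''}\big)\ =\ \big(y^{-V''}Z_{V'}\big)\big(y^{V'}Z_{V''}\big).
$$
Taking logarithms shows that the coefficient of $x^\beta$ in $\log Z_V$, divided by $\{V(\beta)\}$, is independent of $V$.
\end{proof}

Since $\pol_1\VW_\alpha=0$ by Proposition \ref{local}(1), we now fix $d\ge2$. We choose the framing according to whether $d$ divides $r$.
\begin{itemize}
\item If $d\nmid r$ we take a framing with $d\nmid V(\alpha)$. One exists because bundles of rank $\ge2$ exist on $S$ with arbitrary determinant and $c_2$ \cite{Sc}, and changing $c_2(G)$ by $1$ changes $V(\alpha)$ by $r$. Then $\{V(\alpha)\}$ is nonzero at the primitive $d$th roots of unity.
\item If $d\mid r$ we take the \emph{regular framing} $G=\cO(nH)\otimes(1+\t+\dots+\t^{d-1})$. Then $\{V(\alpha)\}$ has simple zeros there.
\end{itemize}

\subsection{Cyclic Higgs pairs}
At a point of $\cP_V^{\mu_d}$ we have $E=\bigoplus_{j\in\Z/d}E_j$, where $E_j$ has weight $-j$, and $\phi$ maps $E_j$ to $E_{j+1}\otimes K$. We call $E$ \emph{balanced} if the $E_j$ all have the same rank $m=r/d$. In that case Riemann-Roch gives
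$$
\sum_j\big(\chi(E_{j+1},E_j)-\chi(E_j,E_j)\big)\ =\ \frac12\sum_j\big(c_1(E_j)-c_1(E_{j+1})\big)^2\ =:\ \delta(E).
$$
By \eqref{Tvir}, the virtual dimension of $\cP_V^{\mu_d}$ is the rank of the weight $0$ part of $\TT$ minus the rank of the weight $1$ part. For the regular framing, $V(E)$ contributes equally to the two. So on a balanced component $N$,
\begin{equation}\label{vd}
\vd N\ =\ \chi(\cO_S)-1+\delta(E).
\end{equation}

\begin{lem}\label{hodge}
Let $h$ be a nef class with $h^2>0$, and suppose that
\begin{equation}\label{MW}
\big(c_1(E_j)-c_1(E_{j+1})\big)h\ \le\ m\,Kh\qquad\text{for all }j\in\Z/d.
\end{equation}
Then $\delta(E)\le\binom d2m^2(Kh)^2/h^2$.
\end{lem}

\begin{proof}
Let $x_j$ be the left hand side of \eqref{MW} and put $c=mKh$. The numbers $c-x_j$ are nonnegative with sum $dc$. Hence $\sum x_j^2=\sum(c-x_j)^2-dc^2\le(d^2-d)c^2$. By the Hodge index theorem, $2\delta(E)\le\sum x_j^2/h^2$.
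\end{proof}

We also recall a formula for the discriminant $\Delta=2rc_2-(r-1)c_1^2$. If $E$ is filtered with torsion free quotients $A_i$ of rank $\rho_i$, and $\xi_i=c_1(A_i)/\rho_i$, then
\begin{equation}\label{disc}
\Delta(E)\ =\ \sum_i\frac r{\rho_i}\Delta(A_i)-\sum_{i<j}\rho_i\rho_j(\xi_i-\xi_j)^2.
\end{equation}
For the slope Harder-Narasimhan filtration, $\Delta(A_i)\ge0$ by Bogomolov's inequality. A step of that filtration at which the slope drops by more than $KH$ is preserved by every Higgs field.

\section{$p_g(S)>0$: cancellation of poles}

Fix $0\ne\sigma\in H^0(K)$. We use the cosection twice, first on the $\mu_d$-fixed locus and then on the $T$-fixed locus.

\begin{prop}\label{unbal}
If $N$ is an unbalanced component of $\cP_V^{\mu_d}$ then $\pol_dI_N=0$.
\end{prop}

\begin{proof}
As the $r_j$ are not all equal, we can choose $(\lambda_j)_{j\in\Z/d}$ with $\sum\lambda_jr_j=0$ and $\sum\lambda_j\ne0$. We have $\phi\pi_j=\pi_{j+1}\phi$. So for $k\ge1$,
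$$
\tr(\pi_j\phi^k)\ =\ \tr(\phi\pi_j\phi^{k-1})\ =\ \tr(\pi_{j+1}\phi^k),
$$
and hence $\tr(\pi\phi^k)=\frac1d\big(\sum\lambda_j\big)\tr\phi^k$. At a zero of the cosection, \eqref{trace} now gives $\tr\phi^k=0$ for all $k\ge1$. Thus the zero locus lies over the origin of the Hitchin base, and is compact. Apply Proposition \ref{local}(3).
\end{proof}

The next proof recovers the equality of ranks in \cite[Theorem 5.23]{Th1}. It also makes quantitative the remark there that the cokernels of $\phi$ are supported on the divisor of $\sigma$. The trace argument is familiar from deformed preprojective algebras \cite{CH}.

\begin{prop}\label{bal}
Let $F$ be a component of $\cP_V^T$ with $[F]^\vir\ne0$, lying in a balanced component of $\cP_V^{\mu_d}$. Then $\delta(E)\le\binom d2m^2P^2$ on $F$.
\end{prop}

\begin{proof}
Write $E=\bigoplus_{i\in\Z}E^i\t^{-i}$ over $F$. Choose $\lambda_i$, for those $i$ with $r_i=\rk E^i>0$, general subject to $\sum\lambda_ir_i=0$. Then a nonempty partial sum $\sum_{i\in J}\lambda_i$ can vanish only if $J$ is the whole index set and the $r_i$ are equal.

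Since $[F]^\vir\ne0$ the cosection has a zero, and we work at that point. Over the generic point of $S$, split $(E,\phi)$ into graded Jordan blocks. Each block has rank one in each degree of some interval $J$. Applying \eqref{trace} to its projector gives $\sum_{i\in J}\lambda_i=0$. So every block occupies all the weights. After relabelling, the weight spaces are $E^0,\dots,E^{b-1}$, they all have rank $r/b$, and each $\phi_i\colon E^i\to E^{i+1}\otimes K$ with $i<b-1$ is generically an isomorphism.

Let $\psi_i\colon E^{i+1}\to E^i$ be the components of degree $-1$ of the endomorphism in \eqref{comm}. They satisfy $\psi_i\phi_i-\phi_{i-1}\psi_{i-1}=\lambda_i\sigma$. By induction,
$$
\psi_i\phi_i\ =\ (\lambda_0+\dots+\lambda_i)\,\sigma\cdot\mathrm{id}\ \ne\ 0\qquad\text{for }i<b-1.
$$
So the $\psi_i$ are generically isomorphisms too. Taking determinants of $\psi_i$ and $\phi_i$ gives
$$
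0\ \le\ \big(c_1(E^i)-c_1(E^{i+1})\big)h\ \le\ \frac rb\,Kh
$$
for every nef class $h$. The lower bounds imply that the upper bound also holds for $i=b-1$, if we read indices modulo $b$. As $E$ is balanced, $d$ divides $b$. Summing the upper bounds over $i\equiv j\pmod d$ gives \eqref{MW}.

Now take $h=P+\epsilon A$, with $A$ the pullback of an ample class on $S_0$. Then $Kh=Ph$, and $(Ph)^2/h^2\to P^2$ as $\epsilon\to0$, whether or not $P^2=0$. So Lemma \ref{hodge} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem A]
Use the framing chosen after Proposition \ref{change}. If $d\nmid r$ then every component of $\cP_V^{\mu_d}$ is unbalanced. Proposition \ref{unbal} and \eqref{def1} give $\pol_d\VW_\alpha=0$.

If $d\mid r$, the unbalanced components again contribute no pole. By Propositions \ref{local}(1) and \ref{bal} and by \eqref{vd}, every other $F$ has $\pol_dI_F\le v_d(r/d)-1$. Dividing by $\{V(\alpha)\}$ gives $\pol_d\VW_\alpha\le v_d(r/d)$.

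Finally $\VW_\alpha\in\cA$ by \eqref{def1}, so \eqref{gauss} applies.
\end{proof}

\section{$p_g(S)=0$: wall crossing}\label{pg0}

Now let $S$ be of general type with $p_g=0$. Then $\chi(\cO_S)=1$ and $P^2\ge1$, and $KH>0$ for all ample $H$. Fix $d\ge2$ and write $v=v_d$. This function is strictly increasing, and
\begin{equation}\label{super}
v(m')+v(m'')\ \le\ v(m'+m''),\qquad\text{strictly if }m',m''>0.
\end{equation}
We cross walls using the flags of Mochizuki \cite{Mo} and Joyce \cite{Jo}. Exact formulae for Oh-Thomas classes are proved in \cite{Bo,BKLT}. We need only their general shape, which we derive directly.

\subsection{Triples}\label{triples}
A \emph{triple} is a torsion free sheaf $E=\bigoplus_{j\in\Z/d}E_j$ with commuting maps
$$
\phi\colon E_j\to E_{j+1}\otimes K,\qquad \psi\colon E_{j+1}\to E_j.
$$
The torus $T$ scales $\phi$ and $\psi$ with weights $1$ and $-1$. The \emph{type} $\ba$ of a triple is the list of charges of the $E_j$. Write $\br=(r_j)$ for their ranks, and $m(\ba)=\min_jr_j$.

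A \emph{stability parameter} $p=(H,D_j,\kappa_j)$ consists of an ample class $H$, classes $D_j\in\Num(S)_\Q$ and numbers $\kappa_j\in\Q$. A triple is $p$-semistable if $p(E')\le p(E)$ lexicographically for all nonzero subtriples $E'$, where
$$
p(E)\ =\ \frac1{\rk E}\sum_j\Big(\big(c_1(E_j)+r_jD_j\big)H,\ \ \chi(E_j)+c_1(E_j)D_j+r_j\kappa_j\Big).
$$
This is Gieseker stability for the polynomial $\sum_j\chi(E_j\otimes U_j(nH))$, for vector bundles $U_j$ of a common rank and suitable Chern classes.

Triples are compactly supported sheaves on the orbifold $[(K_S\times\C)/\mu_d]$, and the $U_j$ define a generating sheaf on its fibrewise compactification. Semistable sheaves on a projective Deligne-Mumford stack have projective GIT moduli spaces \cite{Ni}. So $p$-semistable triples of type $\ba$ have a quasi-projective GIT moduli space. It is proper over the vector space $B$ of characteristic polynomials of $\phi$ and $\psi$, because these keep the support away from the boundary. All the $T$-weights of $B$ are nonzero.

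A \emph{decoration} of a triple is a nonempty finite list of complete flags in spaces $H^0(E(n))$, for a fixed ample $\cO_S(1)$. The integer $n$ may depend on the flag, and must be large enough that all $p$-semistable triples of type $\ba$ are $n$-regular. A \emph{framed} decoration also includes a vector $s\in V(E)^{\mu_d}$ with $\psi(s)=0$.

By the \emph{lines} of a decoration we mean the graded pieces of its flags, together with the source of $s\colon\C\to V(E)$ in the framed case. A \emph{subobject} is a subtriple $E'$, either zero or with $p(E')=p(E)$, with its induced flags. It \emph{occupies} the lines at which these flags jump. In the framed case it may or may not occupy the framing line, but it can do so only if $s\in V(E')$.

Choose a rational weight for each line, strictly decreasing along each flag, and a rational linear function of the $\ch(E_j')$. Let $\Theta(E')$ be this function plus the weights of the occupied lines. We require $\Theta$ to vanish on the whole object, and we write $w_s$ for the weight of the framing line. A decorated $p$-semistable triple is $\Theta$-semistable if $\Theta\le0$ on all subobjects.

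This is the Hilbert-Mumford criterion for the relatively ample linearisation built from the lines and from determinants of cohomology. We call $\Theta$ \emph{generic} if semistability implies stability. The quotient $Y=Y(p,\Theta)$ is then a fine moduli space, quasi-projective and proper over $B$. The framed space of type $0$ is a point.

\subsection{Virtual cycles}
Let $\fX$ be the $\mu_d$-fixed stack of $T^*[-1]\fM$, or of $T^*[-1]\fM^V$ in the framed case. Its points are the graded pairs $(E,\phi)$, or $(E,\phi,s)$. Its tangent complex lies in degrees $[-1,2]$. By the symmetry \eqref{sym}, its $H^2$ is dual to the space of infinitesimal automorphisms of degree $-1$, which is the space of possible $\psi$.

Let $\fZ\to\fX$ be the bundle of flags. In the unframed case we remove the scalar automorphisms by trivialising one of the lines. Then $Y$ is open in the truncation of $T^*[-2]\fZ$. This is $(-2)$-shifted symplectic \cite{Ca} and has a canonical orientation. So $Y$ has an equivariant virtual cycle $[Y]^\vir$, of dimension the rank of the tangent complex $\TT_\fZ$ \cite{OT,Pa}.

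We use the following properties of these cycles. Each holds up to a sign which depends only on the ranks of the complexes involved.
\begin{itemize}
\item[(V1)] If $\fZ$ is quasi-smooth along $Y$, the cycle is the Behrend-Fantechi cycle \cite[Section 8]{OT}.
\item[(V2)] The cycles are compatible with products, and with pullback along flag bundles \cite[Theorem 0.1]{Pa}.
\item[(V3)] For a torus acting on $\fZ$ the virtual localisation formula holds. The fixed loci carry the cycles defined by the fixed stack of $\fZ$, and the denominators are the Euler classes of the moving part of $\TT_\fZ$. See \cite[Theorem 7.1]{OT} and \cite[Theorem 3.5]{Bo}.
\end{itemize}

A \emph{tautological class} is a polynomial in $u$, the first Chern classes of the lines, and the K\"unneth components of the equivariant Chern characters of the universal sheaves $E_j$. By Grothendieck-Riemann-Roch, the Chern classes of the tangent complexes above are tautological. Tautological classes are also preserved by pushforward along a flag bundle.

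\subsection{Wall crossing}
A \emph{wall term} for $\ba$ is a product $\int_{[Y']^\vir}\gamma'\cdot\int_{[Y'']^\vir}\gamma''$ of tautological integrals over generic moduli spaces whose types add up to $\ba$. Here $Y''$ is unframed and of nonzero type, and $Y'$ is framed exactly when $Y$ is. We call the term \emph{proper} if $Y'$ also has nonzero type.

\begin{lem}\label{wall}
For generic $\Theta_1,\Theta_2$ and tautological $\gamma$,
$$
\int_{[Y(p,\Theta_1)]^\vir}\gamma\ =\ \pm\int_{[Y(p,\Theta_2)]^\vir}\gamma\ +\ \text{wall terms}.
$$
The wall terms are proper if $Y$ is unframed, or if $w_s>0$ for both $\Theta_1$ and $\Theta_2$.
\end{lem}

\begin{proof}
The allowed $\Theta$ form a convex set. Subobjects have finitely many numerical types, each defining a hyperplane. So it is enough to cross one hyperplane, from $\Theta_-$ to $\Theta_+$, at a point $\Theta_0$ lying on no other.

Two subobjects define the same hyperplane only if their sets of occupied lines are equal or complementary. In particular these sets cannot be strictly nested. So a strictly $\Theta_0$-semistable object has exactly two Jordan-H\"older factors, which occupy two fixed complementary sets of lines. For the same reason $\Theta_0$ is generic for each factor. A factor has type zero only when the hyperplane is $w_s=0$.

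Choose a line from each of the two sets, and let $\cL$ be their ratio. Let $\MM\subset\PP(\cO\oplus\cL)$ be Thaddeus's master space \cite{Tha}. It consists of the $\Theta_0$-semistable points away from the two sections, together with the $\Theta_\pm$-stable points of the respective sections. It is a GIT quotient, proper over $B$. Modulo scalars, the only $\Theta_0$-semistable objects with automorphisms are the split ones, whose group $\C^*$ acts on $\cL$ with weight $\pm1$. So $\MM$ is a scheme, open in the truncation of $T^*[-2]\PP_\fZ(\cO\oplus\cL)$.

Let $\C^*$ scale $\cL$, with equivariant parameter $z$. Its fixed locus consists of $Y(p,\Theta_\pm)$ and the products $Y'\times Y''$ which parametrise split objects. The corresponding parts of the fixed stack of $\PP_\fZ(\cO\oplus\cL)$ are $\fZ$, $\fZ$ and $\fZ'\times\fZ''$, so these loci carry their own virtual cycles.

Pushing forward to $B$ shows that $\int_{[\MM]^\vir}\gamma$ is polynomial in $z$. We apply (V3), expand at $z=\infty$, and take the coefficient of $z^{-1}$. The two sections contribute $\pm\int_{[Y(p,\Theta_\pm)]^\vir}\gamma$. On $Y'\times Y''$ the universal sheaf is a direct sum. So each coefficient in the expansion of $\gamma/e(\TT^{\mathrm{mov}})$ is a finite sum of products of tautological classes from the two factors. By (V2) these contribute wall terms.
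\end{proof}

\begin{lem}\label{wallp}
Given $\ba$ and parameters $p_1,p_2$, Lemma \ref{wall} also holds for $Y(p_1,\Theta_1)$ and $Y(p_2,\Theta_2)$, provided that the flags and framing are positive enough.
\end{lem}

\begin{proof}
It suffices to treat the paths $(H,xD_j,x\kappa_j)$ and $(H+x\dot H,0,0)$ with $0\le x\le1$. Extend each to a family $p(x,x')$. In the first case add $x'D_jH$ to the last entry, and in the second put $D_j=x'\dot H$. In both cases
$$
\rk E'\cdot\big(p(E')-p(E)\big)\ =\ \big(a+bx,\ \ a'+b'x+bx'\big),
$$
where $a,b,a',b'$ are linear in the $\ch(E_j')$ and vanish on $\ba$.

The triples of type $\ba$ which are semistable for some $(x,x')$ form a bounded family. Indeed, the Harder-Narasimhan steps of the sheaf $E$ at which the slope drops by more than $\deg K$ are subtriples, so the Harder-Narasimhan slopes are bounded. By \eqref{disc} and the Hodge index theorem, the factors have only finitely many possible Chern classes. Semistable sheaves with given Chern classes remain bounded as the polarisation varies in a compact set \cite[Section 4.C]{HL}.

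By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, only finitely many types of saturated subtriples satisfy $a+bx\ge0$ for some $x\in[0,1]$. Stability depends only on the signs of $p(E')-p(E)$ on these types. Say that $p'$ \emph{refines} $p$ by a linear function $\ell$ if, on these types, the sign of $p'(E')-p'(E)$ is the lexicographic sign of $\big(p(E')-p(E),\ell(E')\big)$. Then $Y(p',\Theta)=Y(p,\ell+\epsilon\Theta)$ for small $\epsilon>0$. So Lemma \ref{wall} compares $p$ with $p'$, without changing the sign of $w_s$.

The signs change only finitely often along $x'=0$ and along each line $x=x_0$. The parameter $p(x_0\pm\epsilon,0)$ refines $p(x_0,\pm x')$ by $\pm b'$ when $x'\gg0$. The parameter $p(x_0,x'_0\pm\epsilon)$ refines $p(x_0,x_0')$ by $\pm b$. Hence the two ends of the path are joined by a finite chain of refinements.
\end{proof}

\subsection{Two chambers}
For each type there is a stability parameter at which the poles are easy to bound. We write $\mu$ for the ordinary $H$-slope.

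\begin{lem}\label{compact}
If $\ba$ is unbalanced, there is a parameter $p$ such that $\phi$ and $\psi$ are nilpotent on every $p$-semistable triple of type $\ba$. Hence $Y(p,\Theta)$ is compact.
\end{lem}

\begin{proof}
Choose $\theta\in\Q^d$ with $\theta\cdot\br=0$ and $\sum\theta_j>0$. Put $D_j=n\theta_jH/H^2$ and $\kappa_j=0$, with $n\gg0$. Semistability implies
\begin{equation}\label{theta}
\rk E'\cdot\big(\mu(E')-\mu(E)\big)+n\,\theta\cdot\br(E')\ \le\ 0
\end{equation}
for all subtriples $E'$. The implied constants below depend only on $\ba$, $H$ and $\theta$.

Keep only the Harder-Narasimhan steps of the sheaf $E$ at which the slope drops by more than $KH$. This gives a filtration by subtriples. Let its quotients have rank vectors $\br_k$, ranks $\rho_k$ and slopes $\mu(E)+x_k$, with $x_1>x_2>\cdots$. All Harder-Narasimhan slopes of the $k$th quotient are $\mu(E)+x_k+O(1)$, so the same is true of the slopes of its graded summands. As the degrees of the $E_j$ are fixed, $\sum_kx_k\br_k=O(1)$.

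Multiply \eqref{theta} for the $k$th step by $x_k-x_{k+1}>0$ and sum. Since equality holds in \eqref{theta} for $E$ itself, we get
$$
\sum_k\rho_kx_k^2\ \le\ -n\,\theta\cdot\sum_kx_k\br_k\ =\ O(n).
$$
So $\mu_{\min}(E)\ge-O(\sqrt n)$.

Suppose that the image $E'$ of $\phi^{rd}\colon E\otimes K^{-rd}\to E$ is nonzero. It is a subtriple on which $\phi$ is generically invertible, so it is balanced. As a quotient of $E\otimes K^{-rd}$ it has $\mu(E')\ge-O(\sqrt n)$. But \eqref{theta} gives $\mu(E')\le\mu(E)-\frac nd\sum\theta_j$, a contradiction for large $n$. The same argument applies to $\psi$.
\end{proof}

The second chamber uses a Milnor-Wood inequality, proved as for $U(p,q)$-Higgs bundles on curves \cite{BGG}.

\begin{lem}\label{canon}
Let $\ba$ be balanced with $r_j=m$, and let $p=(H,0,0)$ with $H$ close enough to $P$. Then every $p$-semistable triple of type $\ba$ has $\delta(E)\le v(m)-1$.
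\end{lem}

\begin{proof}
The Harder-Narasimhan filtration of the Higgs pair $(E,\phi)$ is preserved by the grading and by $\psi$. So $(E,\phi)$ is semistable.

Let $\phi\colon E_j\to E_{j+1}\otimes K$ have rank $\rho$. Its kernel is a Higgs subsheaf of rank $m-\rho$, so it has degree at most $(m-\rho)\mu(E)$. The cokernel of $E_j\otimes K^{-1}\to E_{j+1}$ is a Higgs quotient of the same rank, so it has degree at least $(m-\rho)\mu(E)$. Therefore $\deg E_j-\deg E_{j+1}\le\rho KH\le mKH$.

Now apply Lemma \ref{hodge}. As $H\to P$ we have $(KH)^2/H^2\to P^2$, and $\delta(E)$ is an integer.
\end{proof}

\subsection{The bound}

\begin{prop}\label{bound}
For every generic moduli space $Y$ of type $\ba$ and every tautological class $\gamma$,
$$
\int_{[Y]^\vir}\gamma\ \in\ u^{-v(m(\ba))}\,\Q[u].
$$
\end{prop}

\begin{proof}
Call $Y$ \emph{good} if this holds for all $\gamma$. We use induction on the rank, and within each rank we treat the unframed spaces first. Since $m(\ba')+m(\ba'')\le m(\ba'+\ba'')$, the wall terms satisfy the bound by induction and \eqref{super}. So goodness is independent of $\Theta$, by Lemma \ref{wall}.

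Adding a flag with very small weights replaces $Y$ by a flag bundle over it. By (V2) this does not affect goodness. In one direction we push forward, and in the other we multiply by the Euler class of the relative tangent bundle. Comparing two lists of flags with their union, we see that goodness is independent of the flags. In the unframed case it is then independent of $p$ as well, by Lemma \ref{wallp}.

If $Y$ is unframed and unbalanced, take $p$ as in Lemma \ref{compact}. Then $Y$ is compact and its integrals lie in $\Q[u]$.

If $Y$ is unframed and balanced, take a single flag and take $p$ as in Lemma \ref{canon}. Add a second copy of the flag, and let $\varepsilon$ be the Euler class of the tangent bundle along it. When the second flag has very small weights, the integral of $\gamma\varepsilon$ is a nonzero multiple of $\int_{[Y]^\vir}\gamma$. When the first flag has very small weights, it equals $\int_{[Y]^\vir}\gamma'\varepsilon$, where $\gamma'$ is the pushforward of $\gamma$ up to sign. The two integrals agree up to sign and wall terms. The cycle $\varepsilon\cap[Y]^\vir$ has dimension $1+\delta(E)$, which is at most $v(m(\ba))$ if $Y$ is nonempty. So the second integral satisfies the bound by homogeneity.

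If $Y$ is framed, take $w_s<0$. Then $E$ itself, without the framing line, is a destabilising subobject. So $Y$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $N\subset\cP_V^{\mu_d}$ be the locus of type $\ba$. Take $p=(H,0,0)$. Let $\Theta$ have linear part $-\rk$, framing weight $w_s=r$, and very small flag weights with sum zero.

A stable object then has $(E,\phi)$ semistable, and $s$ lies in no proper subobject. As $s\in V(\ker\psi)$, this forces $\psi=0$. The smallest Higgs subsheaf with the same reduced Hilbert polynomial which contains $s$ is graded, so $\Theta$-stability agrees with the stability of Section \ref{framed}. Thus $Y(p,\Theta)$ is a flag bundle over $N$. By (V1) and (V2), Proposition \ref{bound} holds for $[N]^\vir$.

The homogeneous parts of \eqref{gamma} are tautological with complex coefficients, and the $\mu_d$-weight of $\cK$ depends only on $\ba$. So Proposition \ref{local}(2) gives $\pol_dI_N\le v(m(\ba))$. The same applies to every charge $\beta$ in \eqref{def2}, and we conclude that
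$$
\pol_dI_V(\beta)\ \le\ v\big(\lfloor\rk\beta/d\rfloor\big).
$$

Put $m=\lfloor r/d\rfloor$. By \eqref{def2}, the function $\{V(\alpha)\}\VW_\alpha$ is $I_V(\alpha)$ plus a linear combination of products $\prod I_V(\beta_i)$, with at least two factors and $\sum\beta_i=\alpha$. If $d\nmid r$, then \eqref{super} and our choice of framing give $\pol_d\VW_\alpha\le v(m)$.

If $r=md$ we use a very positive regular framing, and must show that each term has $\pol_d\le v(m)-1$. This holds for the products by \eqref{super}, because each factor has rank $<md$. It holds for the unbalanced $N$, because $m(\ba)<m$.

For a balanced $N$, use Lemma \ref{wallp} to move $H$ close to $P$, keeping $w_s>0$. The wall terms are proper, so both of their factors have rank $<md$, and their poles have order at most $v(m)-1$. For the new polarisation $N$ is empty or has virtual dimension at most $v(m)-1$, by \eqref{vd} and Lemma \ref{canon}. So all its tautological integrals have poles of order at most $v(m)-1$, as required.

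This proves the bound for every $d\ge2$, including $d>r$, where $v(m)=0$. In the stable case $\VW_\alpha=I(\cN_\alpha)$ lies in $\cA$, so \eqref{gauss} applies.
\end{proof}

\section{Some calculations on general type surfaces}

Let $S$ be of general type, with $p_g$ arbitrary. Fix $r$, and take $H=P+A$ with $A$ a sufficiently small ample rational class. These polarisations fill out an open set. Put
$$
C_k\ =\ \sum_{0\le i<j<k}(j-i)^2\ =\ \frac{k^2(k^2-1)}{12}.
$$

\subsection{Minimal discriminant}

\begin{lem}\label{oper}
A slope semistable Higgs pair of rank $k\le r$ has $\Delta\ge-C_kP^2$. If equality holds then the pair is slope stable. If it is also $T$-fixed, then
\begin{equation}\label{chain}
E\ \cong\ L_0\otimes\bigoplus_{i=0}^{k-1}\cO(-iP)\,\t^{-i}
\end{equation}
for a line bundle $L_0$, and each component of $\phi$ is the canonical section of $\cO(R)$.
\end{lem}

\begin{proof}
Let $A_0,\dots,A_{l-1}$ be the Harder-Narasimhan factors of the sheaf $E$. Consecutive slopes differ by at most $KH$. So in \eqref{disc} we have $(\xi_i-\xi_j)^2\le(j-i)^2\nu$, where $\nu=(KH)^2/H^2$ is as close to $P^2$ as we like.

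If $l<k$ then $\sum_{i<j}\rho_i\rho_j(j-i)^2\le C_k-1$, and so $\Delta>-C_kP^2$. If $l=k$ then the $(\xi_i-\xi_j)^2$ are integers, hence at most $(j-i)^2P^2$. This proves the inequality. Equality forces the $A_i$ to be line bundles with $(\xi_i-\xi_{i+1})^2=P^2$.

Suppose equality holds. If the pair had two or more slope Jordan-H\"older factors, of ranks $k_i$, then \eqref{disc} and the Hodge index theorem would give $C_k/k\le\sum C_{k_i}/k_i$. This is false, so the pair is slope stable.

By the Hodge index theorem $(\xi_i-\xi_{i+1})H\ge\sqrt{P^2H^2}$, which is close to $KH$. So $\phi$ moves the filtration by at most one step. The induced maps $A_i\to A_{i+1}\otimes K$ are nonzero by stability. The divisor $D$ of such a map has $DP\le DH\le KH-\sqrt{P^2H^2}<1$, so $DP=0$.

From $\xi_i-\xi_{i+1}=P+(R-D)$ we now get $(R-D)^2=0$. The curves orthogonal to $P$ have negative definite intersection matrix, so $D=R$. Finally, if the pair is $T$-fixed then the filtration is graded, and the $A_i$ have consecutive weights. So the filtration splits, giving \eqref{chain}.
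\end{proof}

\begin{prop}\label{value}
Let $\alpha$ have rank $k\le r$ and $\Delta=-C_kP^2$, and put $p_i=\chi(\cO_S)+\binom i2P^2$. Then
$$
\VW_\alpha(t)\ =\ n_\alpha\prod_{i=2}^k\left(-\frac{[i-1]_t}{[i]_t}\right)^{p_i},
$$
where $n_\alpha\ge0$ is the length of $\cN_\alpha^T$. It is positive when $\alpha$ is the charge of \eqref{chain}.
\end{prop}

\begin{proof}
The determinant fixes $L_0$ up to $k$-torsion, so $\cN_\alpha^T$ is finite. The pair \eqref{chain} is stable, since its saturated invariant subsheaves are its tails.

We have $\chi(\cO(iP))=p_i=p_{1-i}$ for all $i\in\Z$. So the virtual tangent space at \eqref{chain} is $\TT-\TT^\vee\t$, where $\TT=p_0-\sum_{|i|<k}(k-|i|)p_i\t^i$. This simplifies to
$$
T^\vir\ =\ \sum_{i=2}^kp_i\big(\t^i-\t^{1-i}\big).
$$
The fixed locus thus has dimension and virtual dimension zero, so its virtual cycle is its fundamental cycle. By \eqref{RR}, each $\t^i-\t^{1-i}$ contributes a factor $-[i-1]_t/[i]_t$.
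\end{proof}

\begin{proof}[Proof of Theorem C(1)]
Take the charge of \eqref{chain} with $k=r$. If $r=md$ with $d>1$, the pole at a primitive $d$th root of unity has order
\begin{align*}
\sum_{j=1}^mp_{jd}-\sum_{j=1}^{m-1}p_{jd+1}\ &=\ \chi(\cO_S)+\left(\binom r2-d\binom m2\right)P^2\\
&=\ \chi(\cO_S)+\binom d2m^2P^2.\qedhere
\end{align*}
\end{proof}

\subsection{A pole at $t=-1$ in rank $3$}

\begin{proof}[Proof of Theorem C(2)]
Take $r=3$. The classes whose orthogonal complement meets our open set of polarisations include an open convex cone. Such a cone contains a basis of $\Num(S)$, and hence primitive vectors in every nonzero class modulo $2$. As $P^2$ is odd, we can therefore choose a line bundle $L$ such that $\eta=2L+P$ is primitive and $\eta^\perp$ meets the open set.

Let $H_0$ be a rational point of this intersection. By local finiteness of walls, we may assume that it is orthogonal to no $\eta'\in\Num(S)\setminus\Z\eta$ with $\eta'^2\ge\eta^2$. Let $H_\pm$ be nearby generic polarisations on either side of $\eta^\perp$. Let $\alpha$ be the charge of $\cO\oplus\cO(-P)\oplus L$.

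A strictly slope semistable Higgs pair of charge $\alpha$ for $H_0$ is an extension, in one order or the other, of slope semistable pairs $E'$ and $E''$ of ranks $2$ and $1$. The class $\eta'=2c_1(E'')-c_1(E')$ is orthogonal to $H_0$ and congruent to $\eta$ modulo $3$. By \eqref{disc},
$$
\tfrac32\Delta(E')+3\Delta(E'')-\tfrac12\eta'^2\ =\ -\tfrac32P^2-\tfrac12\eta^2.
$$
Lemma \ref{oper} gives $\eta'^2\ge\eta^2$. So $\eta'\in\{0,\pm\eta\}$, and the congruence forces $\eta'=\eta$. It follows that $\Delta(E')=-P^2$ and $\Delta(E'')=0$, and both factors are slope stable.

Twist Gieseker stability at $H_0$ by a rational divisor, as in Section \ref{triples}, so that the two factors have the same reduced Hilbert polynomial. The moduli spaces $\cN_\pm$ for $H_\pm$ are then the GIT quotients on the two sides of this wall. The lattice $\Num(S)$ is unimodular and $\eta$ is primitive. So there is a determinant line bundle $\cL$ on which the scalars of $E'$ and $E''$ act with weights $1$ and $-1$.

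Form the master space in $\PP(\cO\oplus\cL)$ as in Lemma \ref{wall}. It is open in the truncation of the $(-1)$-shifted cotangent bundle of this $\PP^1$-bundle over $\fM$, with scalars removed, so Lemma \ref{rigid} applies. The fixed loci $\cN_\pm$ have $k_Y$ equal to $1$ and $-1$. The others are the products of the moduli spaces of $E'$ and $E''$, whose determinants vary by torsion. They all have the same
$$
k_Y\ =\ \pm\big(\chi(E',E'')-\chi(E'',E')\big)\ =\ \pm K\eta.
$$
By Proposition \ref{value} we obtain
$$
\VW_\alpha^{H_+}(t)-\VW_\alpha^{H_-}(t)\ =\ \pm\,n\,\frac{[K\eta]_t}{[2]_t^{\,1+P^2}}\qquad\text{with }n>0.
$$
Since $K\eta=2KL+P^2$ is odd, the numerator is nonzero at $t=-1$. So one of the two invariants has a pole there of order at least $1+P^2=v_2(1)$. By Theorem B the order is exactly $v_2(1)$.
\end{proof}

\end{document}
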